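# A short proof of the classification of Euclidean order types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conidis, Nielsen and Tombs proved that the order types of ordinal-valued Euclidean domains are exactly the ordinals $\omega^\alpha$. We give a short, self-contained proof. The example is a localization of a polynomial ring in which division is performed by an explicit formula. The lower bound on its norms comes from one observation: a polynomial of odd degree has a factor of odd degree.

## 1. Introduction

A *norm* on an integral domain $R$ is a map $\psi$ from $R\setminus\{0\}$ to the ordinals with the following property: whenever $n,d\in R$, $d\ne0$ and $d\nmid n$, there is $q\in R$ with $\psi(n-qd)<\psi(d)$. A domain is *Euclidean* if it has a norm. Its *Euclidean order type* is the least ordinal $\rho$ such that some norm has all its values below $\rho$.

**Theorem** (Conidis–Nielsen–Tombs [2, Theorem 1.2]). *For every ordinal $\alpha$ there is a Euclidean domain of Euclidean order type $\omega^\alpha$. No other order types occur.*

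**Previous work.** Ordinal-valued norms go back to Motzkin [6] and were studied by Samuel [8], Lenstra [5] and Clark [1]. Hiblot [4] and Nagata [7] gave the first Euclidean domains with no integer-valued norm.

The only earlier proof of the Theorem that I know is the one in [2]. It builds an infinite tower of polynomial rings. Each stage adjoins a quotient variable, tagged with a finite set of ordinals, for every suitable pair of existing elements. The norm is defined along with the tower, by different rules for "special" and other primes. The hard step is the lower bound. It first reduces to irreducible divisors by Lenstra's superadditivity inequality for the minimal norm. It then selects a special variable of maximal stage and analyses, case by case, the factors in which that variable can occur.

**What is new.** We take the remainder of $a$ on division by $b$ to be
$$a+b^2\Big(y+\sum_x x^N\Big),\qquad N\text{ large and even}.$$
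Modulo a prime that does not divide $b$ and does not involve $x$, this polynomial has even degree in $x$, whereas $x$ itself has odd degree. One definition based on this parity yields both the upper and the lower bound. The tower, the tagged quotient variables, the special primes and the case analysis all disappear. We also need neither the theory of the minimal norm nor Lenstra's inequality.

Three ideas are retained from [2]:

- give ordinal weights to primes, add them by the natural sum, and invert the primes of weight zero;
- make a remainder irreducible by making it linear in a new variable;
- test a divisor against a variable that does not occur in it.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for the Theorem, recovers two further results of [2] by the same method.

**Prerequisites.** We use unique factorization in polynomial rings and the following standard consequences of Cantor normal form. The *natural sum* $\oplus$ adds Cantor normal forms coefficientwise. It is commutative, associative and strictly increasing in each argument, and it has identity $0$. The ordinals below $\omega^\alpha$ are closed under $\oplus$. A nonzero ordinal that is not an ordinary sum of two smaller ordinals is a power of $\omega$.

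## 2. A domain of order type $\omega^\alpha$

### The ring

Put $\lambda=\omega^\alpha$, let $F$ be any field, and let
$$A=F[\,x_{\beta,k}:\beta<\lambda,\ k\in\mathbb N\,].$$
The variable $x=x_{\beta,k}$ has *level* $\ell(x)=\beta$, so there are infinitely many variables of each level. A *prime* will always mean an irreducible element of $A$.

Let $p$ be a prime or $0$, and let $x$ be a variable not occurring in $p$. Then $A/pA$ is a polynomial ring in $x$ over a domain. So every $f\in A\setminus pA$ has a degree $\deg_x(f\bmod p)$, and this degree is additive on products. For such $p$ and $x$, and for a prime $p'\notin pA$, draw an *arrow of level $\ell(x)$*
$$p\xrightarrow{\;x\;}p'\qquad\text{if }\deg_x(p'\bmod p)\text{ is odd.}$$
In that case $x$ occurs in $p'$. Hence the arrows into a given prime have only finitely many different levels.

A *path* is a nonempty finite chain of arrows $0\to p_1\to\dots\to p_m$ whose levels strictly decrease. Define the *weight* of a prime $p$ by
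$$w(p)=\text{the largest level of the last arrow of a path ending at }p,$$
with $w(p)=0$ if no path ends at $p$. Weights are less than $\lambda$, and associate primes have equal weights. Three properties follow directly from the definition.

- **(W0)** $w(x)\ge\ell(x)$ for every variable $x$. (Use the path $0\xrightarrow{x}x$.)
- **(W1)** If $p$ is a prime, $p\xrightarrow{x}p'$ and $\ell(x)<w(p)$, then $w(p')\ge\ell(x)$. (Extend a path that realizes $w(p)$.)
- **(W2)** If $w(p')>0$, there is an arrow $p\xrightarrow{x}p'$ with $\ell(x)=w(p')$ and with either $p=0$ or $w(p)>w(p')$. (Take the last arrow of a path that realizes $w(p')$.)

If $f\in A$ is a nonzero constant times a product of primes $p_1\cdots p_m$, put
$$\varphi(f)=w(p_1)\oplus\dots\oplus w(p_m)<\lambda .$$
Then $\varphi(fg)=\varphi(f)\oplus\varphi(g)$, so $U=\varphi^{-1}(0)$ is a multiplicative set. Our ring is
$$R=U^{-1}A .$$
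The rule $\varphi(f/u)=\varphi(f)$ for $u\in U$ extends $\varphi$ to $R\setminus\{0\}$, and the product formula still holds.

### The upper bound

**Lemma 1.** *The map $\varphi$ is a norm on $R$.*

*Proof.* Let $n,d\in R$ with $d\neq0$ and $d\nmid n$. Write $n/d=a/b$ with $a,b\in A$ nonzero and coprime. Since $a/b\notin R$, we have $\varphi(b)>0$.

Let $S$ be the finite set of variables occurring in $a$ or $b$. Choose a variable $y\notin S$ of level $0$ and an even integer $N$ greater than the total degree of $a$. Put
$$g=y+\sum_{x\in S}x^N,\qquad r=a+b^2g .$$
As a polynomial in $y$, the element $r$ is linear with coprime coefficients. So $r$ is a prime.

We claim that $w(r)<\varphi(b)$. This is clear if $w(r)=0$. Otherwise take an arrow $p\xrightarrow{x}r$ as in (W2). The variable $x$ occurs in $r$ and has positive level, so $x\in S$. If $b\notin pA$, then by the choice of $N$,
$$\deg_x(r\bmod p)=2\deg_x(b\bmod p)+N .$$
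This is even, contrary to the definition of an arrow. Hence $b\in pA$. In particular $p\ne0$, so $w(r)<w(p)\le\varphi(b)$, as claimed.

Now take $q=-bg$. Then $b(n-qd)=rd$, and therefore
$$\varphi(b)\oplus\varphi(n-qd)=w(r)\oplus\varphi(d)<\varphi(b)\oplus\varphi(d).$$
It follows that $\varphi(n-qd)<\varphi(d)$. ∎

Thus $R$ is Euclidean, of order type at most $\lambda$.

### The lower bound

**Lemma 2.** *Let $p$ be a prime, and let $x$ be a variable not occurring in $p$ with $\ell(x)<w(p)$. Then every element of $x+pR$ is nonzero and lies in $p'R$ for some prime $p'$ with $w(p')\ge\ell(x)$.*

*Proof.* Write the element as $x+ph/u=s/u^2$, where $h\in A$, $u\in U$ and $s=u^2x+uhp$. Since $w(p)>0$, we have $u\notin pA$. Hence $s\notin pA$, and
$$\deg_x(s\bmod p)=2\deg_x(u\bmod p)+1$$
is odd. So some prime factor $p'$ of $s$ satisfies $p\xrightarrow{x}p'$. By (W1), $w(p')\ge\ell(x)$. ∎

Let $\psi$ be any norm on $R$. We claim that
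$$\psi(d)\ge w(p)\qquad\text{for every prime }p\text{ and every nonzero }d\in pR. \tag{$*$}$$
Suppose not, and take a counterexample $(p,d)$ with $\beta=\psi(d)$ least. Since $\beta<w(p)<\lambda$, we can choose a variable $x$ of level $\beta$ not occurring in $p$. Lemma 2 applies to every element of $x+dR\subseteq x+pR$. In particular $d\nmid x$, so some $r\in x+dR$ has $\psi(r)<\beta$. By Lemma 2, $r\in p'R$ for a prime $p'$ with $w(p')\ge\beta>\psi(r)$. Then $(p',r)$ is a smaller counterexample. This proves $(*)$.

By $(*)$ and (W0), we have $\psi(x_{\beta,0})\ge\beta$ for every $\beta<\lambda$. So the order type of $R$ is exactly $\lambda=\omega^\alpha$.

## 3. No other order types occur

This half uses only standard manipulations of norms (compare [1], [5] and [8]).

Let $R$ be any Euclidean domain, let $\rho>0$ be its order type, and let $\psi$ be a norm with values below $\rho$. For each $c\ne0$, the map $\psi_c(a)=\psi(ca)$ is a norm, as one sees by dividing $cn$ by $cd$. The pointwise minimum $\mu=\min_{c\neq0}\psi_c$ is also a norm: to divide by $d$, use a $\psi_c$ with $\psi_c(d)=\mu(d)$.

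Suppose that $\rho=\beta+\gamma$ with $\beta,\gamma<\rho$. Since $\beta<\rho$, some $e\neq0$ has $\mu(e)\ge\beta$. This means that $\psi(ea)\ge\beta$ for all $a\ne0$, so we can write
$$\psi_e(a)=\beta+\theta(a).$$
The map $\xi\mapsto\beta+\xi$ is strictly increasing, so $\theta$ is a norm with values below $\gamma$. This contradicts $\gamma<\rho$. Hence $\rho$ is a power of $\omega$, and the Theorem is proved. ∎

## 4. Complements

### The minimal norm

As in [2], the minimal norm of the example is known exactly.

**Proposition 3.** *On the ring $R$ of Section 2, every norm $\psi$ satisfies $\psi\ge\varphi$.*

*Proof.* If $\delta<\gamma_1\oplus\dots\oplus\gamma_m$, then one summand can be strictly decreased while the sum stays at least $\delta$. To see this, let $\omega^\eta$ be the highest power at which the Cantor normal forms of the two sides differ, and choose a $\gamma_i$ in which $\omega^\eta$ appears. Lower that coefficient by one, and replace the lower terms of $\gamma_i$ by those of $\delta$.

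Now suppose that $\psi(d)<\varphi(d)$, with $\psi(d)$ least. By the previous paragraph, we can write $d=pc$ with $p$ a prime and $c\in R$ so that $\psi(d)\le\beta\oplus\varphi(c)$ for some $\beta<w(p)$. Choose a variable $x$ of level $\beta$ not occurring in $p$. By Lemma 2, every $r\in cx+dR=c(x+pR)$ is nonzero and has $\varphi(r)\ge\beta\oplus\varphi(c)$. Dividing $cx$ by $d$ therefore gives an $r$ with $\psi(r)<\psi(d)\le\varphi(r)$. This contradicts the choice of $d$. ∎

### Multiplicative norms

Parity also proves the second theorem of [2], which has since been strengthened by Dastrup and Nielsen [3].

**Proposition 4** ([2, Theorem 1.3]). *Some domain has an $\mathbb N$-valued norm but no multiplicative $\mathbb N$-valued norm.*

*Proof.* Take $\lambda=\omega$. Adjoin to $A$ further variables $z_i$ of level $1$, for $i\in\mathbb R$, and $t_{ij}$ of level $0$, for real $i<j$. Put $m_{ij}=\lceil 1/(j-i)\rceil$. For $f\in A$ divisible by neither $z_i$ nor $z_j$, put
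$$\chi_{ij}(f)=\deg_{t_{ij}}(f\bmod z_i)+\deg_{t_{ij}}(f\bmod z_j).$$
This is additive on products. Besides the old arrows, draw a new arrow $0\to p$ of level $m_{ij}$ whenever $p$ is a prime for which $\chi_{ij}(p)$ is defined and odd. This forces $t_{ij}$ to occur in $p$, so the arrows into $p$ still have finitely many levels. Define $w$, $\varphi$, $U$ and $R$ as before. The proofs of (W0), (W1), Lemma 2 and $(*)$ are unchanged. By (W0), no $z_i$ is inverted.

*An $\mathbb N$-valued norm.* Let $v_i$ be the $z_i$-adic valuation, and put
$$\Phi(f)=\varphi(f)+\sum_{i<j}m_{ij}\,v_i(f)\,v_j(f).$$
The sum is finite, and $\Phi(ff')\ge\Phi(f)+\Phi(f')$. Given $d\neq0$ and $d\nmid n$, form $a$, $b$, $S$ and $r$ as in Lemma 1, with $y$ among the $x_{0,k}$ and with one change. If $t_{ij}\in S$ and exactly one of $z_i,z_j$, say $z$, divides $b$, choose the exponent of $t_{ij}$ in $g$ from $\{N,N+1\}$ to have the parity of $\deg_{t_{ij}}(a\bmod z)$.

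This choice makes $\chi_{ij}(r)$ even. It is also even if $t_{ij}\notin S$, or if neither $z_i$ nor $z_j$ divides $b$. So a new arrow into $r$ requires $z_iz_j\mid b$, and then its level $m_{ij}$ is less than $\Phi(b)$. Paths ending in an old arrow are handled as in Lemma 1, since the exponents of variables of positive level were not changed. Thus $w(r)<\Phi(b)$.

Since $a$ and $b$ are coprime in the unique factorization domain $R$, the element $c=d/b$ lies in $R$. Then $cr\in n+dR$, and $v_i(r)=0$ for all $i$. Hence
$$\Phi(cr)=\Phi(c)+w(r)<\Phi(c)+\Phi(b)\le\Phi(d),$$
and $\Phi$ is a norm.

*No multiplicative norm.* Let $\psi$ be any $\mathbb N$-valued norm. The polynomial $f=z_i+z_jt_{ij}$ has $\chi_{ij}(f)=1$. Every element of $f+z_iz_jR$ has the form $s/u^2$ with $u\in U$ and $s\in u^2f+z_iz_jA$. Then $\chi_{ij}(s)$ is defined and odd, so $s$ is nonzero and has a prime factor of weight at least $m_{ij}$. Dividing $f$ by $z_iz_j$ and applying $(*)$ to the remainder gives $\psi(z_iz_j)>m_{ij}$.

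For some $M\in\mathbb N$, uncountably many $i$ have $\psi(z_i)=M$. Two of them, $i<j$, are close enough that $m_{ij}\ge M^2$. Then $\psi(z_iz_j)>\psi(z_i)\psi(z_j)$. ∎
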